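\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumitem,url}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{tm}{Theorem}[section]
\newtheorem{fact}[tm]{Fact}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{plain}
\newtheorem{clm}{Claim}

\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\elem}{\preccurlyeq}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\below}{\sqsubseteq}
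\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}

\begin{document}
\title{Higher Chang conjectures and Woodin cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2\leq n<\om$, and suppose that
$(\aleph_{n+2},\aleph_{n+1})\twoheadrightarrow(\aleph_{n+1},\aleph_n)$.
Then there is a proper class inner model with a Woodin cardinal. No assumption on cardinal arithmetic is needed.

The same conclusion follows from
$(\kappa^{++},\kappa^+)\twoheadrightarrow(\kappa^+,\kappa)$ whenever $\kappa^{\aleph_1}=\kappa$.
\end{abstract}

For an infinite cardinal $\kappa$, write $\CC_\kappa$ for the Chang conjecture
\[(\kappa^{++},\kappa^+)\twoheadrightarrow(\kappa^+,\kappa).\]
It says that every structure in a countable language with universe $\kappa^{++}$ has an elementary substructure of size $\kappa^+$ whose intersection with $\kappa^+$ has size $\kappa$.

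By work of Silver and Donder, $\CC_{\aleph_0}$ is equiconsistent with an $\om_1$-Erd\H{o}s cardinal. For $1\leq n<\om$, the method of Kunen \cite{kunen} gives a model of $\CC_{\aleph_n}$ from a huge cardinal; see \cite{foreman}. The best published lower bounds that we know of are much smaller:
\begin{enumerate}[label=--]
\item Schindler \cite{sch1} showed that if $2\leq n<\om$, $\CC_{\aleph_n}$ holds and $2^{\aleph_{n-1}}=\aleph_n$, then there is an inner model with a strong cardinal.
\item From $\CC_{\aleph_1}$ and CH, Schindler \cite{sch2} obtained an inner model with a cardinal $\mu$ such that $o(\mu)\geq\mu^{+\om}$. Without CH, Cox \cite{cox} obtained a weak repeat measure.
\end{enumerate}

Adolf \cite{adolf} reached a Woodin cardinal, and indeed projective determinacy, from GCH together with the ``long'' Chang conjecture
$(\aleph_{\om+1},\aleph_{\om+2},\ldots)\twoheadrightarrow(\aleph_1,\aleph_2,\ldots)$.
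His argument is specific to the long version, and he raised the problem of getting such strength from the ordinary, ``short'' ones. The instance singled out in \cite[Question 1]{adolf}, and earlier in \cite[Problem 2]{aim}, is whether $\CC_{\aleph_1}$ yields an inner model with a Woodin cardinal. We settle the corresponding question for every larger $\aleph_n$.

\begin{tm}\label{tm:main}
Let $2\leq n<\om$ and assume $\CC_{\aleph_n}$. Then there is a proper class inner model with a Woodin cardinal.
\end{tm}

Compared with \cite{sch1}, the strong cardinal has become a Woodin cardinal, and the hypothesis $2^{\aleph_{n-1}}=\aleph_n$ has gone. Beyond $\aleph_\om$, we do use some cardinal arithmetic:

\begin{tm}\label{tm:general}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_1}=\kappa$, and assume $\CC_\kappa$. Then there is a proper class inner model with a Woodin cardinal.
\end{tm}

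Here is the plan of the proof. Suppose there is no such inner model, and let $H$ be the transitive collapse of a hull given by $\CC_\kappa$. The covering lemma yields a level $N$ of the core model $K$, of size $\kappa$, which iterates past $K^H|\kappa^+$. Schindler's approach, using a game of Gitik, is to recover inside $H$ an extender used in this iteration. We will not analyze the iteration. We show instead that the iterability of a small level of $K$ is certified by $\om_1$-sequences of ordinals which belong to $H$. It follows that a generic extension of $H$ contains a mouse which is too strong to lie below $N$.

To put these $\om_1$-sequences into $H$ without cardinal arithmetic, we use the idea behind Schlutzenberg's proofs of $\diamondsuit^+$ and $\diamondsuit^*$ in mice \cite{diamonds}. He observed that comparison of bicephali lines up the collapses of any two hulls which have the same trace on the projectum. We apply this to $K$, with hulls formed in $V$.

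Note that we do not decide the question for $\CC_{\aleph_1}$. In that case the critical point of the uncollapse map has cofinality $\om_1$, and the proof of Claim \ref{clm:guess} breaks down. That $\om_1$-sequences can carry much more information about extenders than $\om$-sequences is familiar from work of Gitik; see the discussion in \cite{changmodel}.

\section{$K^H$}\label{sec:K}

Premice are $1$-small and have Mitchell-Steel indexing, and a \emph{mouse} is a fully iterable premouse. We write $M|\beta$ for the segment of $M$ of height $\beta$, and $M||\beta$ for its passive version. As in \cite{cmip}, a premouse is \emph{properly small} if it has a largest cardinal and no Woodin cardinal. By $1$-smallness, active premice are properly small. Cardinalities and cofinalities without superscripts are computed in $V$.

We quote the following from core model theory. Some parts were first proved using a measurable cardinal, which was eliminated in \cite{js}.

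\begin{fact}\label{fact}
Suppose there is no proper class inner model with a Woodin cardinal. Then this remains true in set generic extensions, and:
\begin{enumerate}[label=(\roman*)]
\item\label{f:K} $K$ is a proper class mouse, and is unchanged by set forcing \cite{js}.
\item\label{f:wc} If $\tau\geq\om_2$ is a successor cardinal of $K$, then $\cof(\tau)\geq\card(\tau)$ \cite{mss,ms,js}.
\item\label{f:nomove} Let $\varepsilon\geq\om_2$ be a successor cardinal and $\beta$ a limit ordinal of cardinality $\varepsilon$. Let $\left<Y_i\right>_{i<\varepsilon}$ be a continuous increasing chain of elementary substructures of $K||\beta$, each of size $<\varepsilon$, with union $K||\beta$. Then there is a club $C\sub\varepsilon$ such that for each $i\in C$ of uncountable cofinality, the transitive collapse of $Y_i$ does not move in its comparison with $K$ \cite{mss,ms}.
\item\label{f:univ} If $\lambda\geq\om_2$ is regular and $M$ is a mouse of height $<\lambda$, then the comparison of $M$ with $K$ ends in fewer than $\lambda$ steps. The main branch on the $M$-side does not drop, and its last model is a segment of the last model on the $K$-side \cite{maxcore}.
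\item\label{f:square} $K\models\square_\nu$ for every infinite $K$-cardinal $\nu$ \cite{square}.
\item\label{f:small} A normal tree of limit length on a properly small premouse has at most one cofinal wellfounded branch. The set of reals coding properly small mice is defined by a fixed $\Pi^1_2$ formula \cite[\S\S6,7]{cmip}.
\end{enumerate}
\end{fact}

Part \ref{f:nomove} is the main step in the proof of weak covering. It is stated explicitly in \cite[Theorem 2.2]{sz} for internally approachable chains of substructures of a large model. The traces of such a chain on $K||\beta$ agree with the $Y_i$ on a club. (The substructures there are also cofinal in an ordinal $\nu$ of small cofinality, which for this purpose can be $\varepsilon^{+\om}$.) We will also use that, by condensation, $K|\gamma\elem_1K$ for every uncountable $K$-cardinal $\gamma$.

For the rest of the paper, assume that there is no proper class inner model with a Woodin cardinal. We first record a version of the usual argument that square rules out large cardinal embeddings.

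\begin{lem}\label{lem:square}
Let $\nu$ be an infinite $K$-cardinal, let $\vec D$ be a $\square_\nu$-sequence of $K$, and let $Y\elem(K|\nu^{+K},\vec D)$. Suppose that $\xi=\sup(Y\cap\OR)$ is less than $\nu^{+K}$ and has uncountable cofinality. Then:
\begin{enumerate}[label=(\alph*)]
\item $\cof(\xi)\leq\card(Y\cap\nu)$.
\item If $Y\cap\nu$ is an ordinal $\mu<\nu$, then $\pow(\mu)\cap K\not\sub\{A\cap\mu\mid A\in Y\}$.
\end{enumerate}
\end{lem}

\begin{proof}
There are cofinally many $\gamma\in(\nu,\xi)$ which are limit points of both $Y$ and $D_\xi$. Given such a $\gamma$, let $\gamma^*$ be the least ordinal $\geq\gamma$ in $Y$. Then $Y\cap D_{\gamma^*}$ is cofinal in $\gamma$, so
\[D_{\gamma^*}\cap\gamma=D_\gamma=D_\xi\cap\gamma.\]
Thus every $\zeta\in Y\cap D_{\gamma^*}$ lies in $D_\xi$ and satisfies $\otp(D_\xi\cap\zeta)\in Y\cap\nu$. These $\zeta$ are cofinal in $\xi$, which gives (a).

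In the situation of (b), it follows that $\otp(D_\xi)\leq\mu$. Let $f_\zeta$ be the $K$-least surjection from $\nu$ onto the first $\zeta$ elements of $K$. As $Y\cap D_\xi$ is cofinal in $\xi$, we have $Y\sub\bigcup_{\zeta\in D_\xi}f_\zeta``\mu$. This union is in $K$, and has size at most $\mu$ there. So (b) follows from Cantor's theorem in $K$.
\end{proof}

We prove Theorems \ref{tm:main} and \ref{tm:general} together, by contradiction. So assume $\CC_\kappa$, where either $\kappa=\aleph_n$ with $2\leq n<\om$, or $\kappa^{\aleph_1}=\kappa$. In both cases $\cof(\kappa)\geq\om_2$. Put
\[\Omega=\kappa^+,\qquad\Theta=\kappa^{++}.\]
For each limit $\beta\in[\Omega,\Theta)$, fix a chain $\langle Y^\beta_i\rangle_{i<\Omega}$ and a club $C^\beta$ as in Fact \ref{fact}\ref{f:nomove}.

Let $\theta$ be a large regular cardinal. By $\CC_\kappa$ there is $X\elem\her_\theta$, containing $\kappa$, $K|\Theta^+$ and the sequence of these chains and clubs, such that $\card(X\cap\Theta)=\Omega$ and $\card(X\cap\Omega)=\kappa$. Replacing $X$ by $\{f(\xi)\mid f\in X,\ \xi<\kappa\}$ does not change $\sup(X\cap\Omega)$. So we may assume that $\kappa\sub X$, and then $\alpha=X\cap\Omega$ is an ordinal $<\Omega$.

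Let $\pi:H\to\her_\theta$ be the uncollapse map of $X$. Every proper initial segment of $X\cap\Theta$ has size $\leq\kappa$, so
\[\crit(\pi)=\alpha,\qquad\pi(\alpha)=\Omega,\qquad\pi(\Omega)=\Theta.\]
In particular, $\Omega=\alpha^{+H}$. Let
\[W=\pi^{-1}(K|\Theta),\qquad\rho=\card^K(\alpha).\]
Then $W$ has height $\Omega$, $\alpha$ is a $W$-cardinal, and $W||\alpha=K||\alpha$.

\begin{clm}\label{clm:cof}
$\cof(\alpha)\geq\om_2$, and every bounded subset of $\Omega$ has a sharp.
\end{clm}

\begin{proof}
The first part is by an argument of Shelah; see \cite{fm}. In $H$, take unbounded sets $A_\gamma\sub\alpha$, for $\gamma<\Omega$, with pairwise bounded intersections. In $V$, write $\alpha$ as an increasing union of sets $b_i$ of size $<\kappa$, for $i<\cof(\kappa)$. Suppose $\cof(\alpha)\leq\om_1$. Then each $A_\gamma$ has unbounded intersection with some $b_i$. One $i$ works for $\kappa$ many $\gamma$, all below some $\delta<\Omega$. But $\card^H(\delta)\leq\alpha$ and $\alpha$ is regular in $H$, so the sets $A_\gamma$ with $\gamma<\delta$ have pairwise disjoint tails. Hence $\card(b_i)\geq\kappa$, a contradiction.

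If $z\in X$ and $z\sub\kappa$, then $\pi$ restricts to an elementary map $L_\Omega[z]\to L_\Theta[z]$, whose critical point lies between $\kappa$ and the cardinal $\Omega$. So $z^\#$ exists. By elementarity of $X$, this holds for every $z\sub\kappa$, which suffices.
\end{proof}

\begin{clm}\label{clm:succ}
$\Theta$ is a limit cardinal of $K$, so $W$ has no largest cardinal. If $\tau>\alpha$ is a successor cardinal of $W$, then $\cof(\tau)=\cof(\alpha)$ and $\sup\pi``\tau<\pi(\tau)$.
\end{clm}

\begin{proof}
If $\Theta=\nu^{+K}$, then $X\cap(K|\Theta)$ violates Lemma \ref{lem:square}(a). For the rest, $\cof(\pi(\tau))=\Omega$ by weak covering. Take an increasing cofinal map $f:\Omega\to\pi(\tau)$ in $X$. Then $f``\alpha$ is cofinal in $X\cap\pi(\tau)$ and bounded in $\pi(\tau)$.
\end{proof}

\begin{clm}\label{clm:N}
There are $\beta<\rho^{+K}$ and $\Uu$ such that $N=K||\beta\elem K|\rho^{+K}$, $\Uu$ is a normal tree on $N$ of length $\Omega$, and every proper segment of $W$ is a segment of some model of $\Uu$.
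\end{clm}

\begin{proof}
For limit $\beta\in X\cap[\Omega,\Theta)$ we have $\alpha\in C^\beta$ and $Y^\beta_\alpha=X\cap(K||\beta)$. So $W$ does not move in its comparison with $K$. Let $\Tt$ be the tree on $K$, with models $M_\xi$, extenders $E_\xi$ and maps $i_{\xi\zeta}$, stopped at the first model which agrees with $W$ below $\Omega$. Let $\lambda_\xi=\lh(E_\xi)$, or $\lambda_\xi=\Omega$ if $M_\xi$ is the last model. Then $\lambda_\xi\geq\alpha$ and $W||\lambda_\xi=M_\xi||\lambda_\xi$, and $\lambda_\xi$ is either a $W$-cardinal or $\Omega$.

We first check that $\lambda_0<\rho^{+K}$. If $\rho<\alpha$, this is because $\alpha$ is a cardinal of $W$ and not of $K$. If $\rho=\alpha$ and $\lambda_0\geq\alpha^{+K}$, then every $A\in\pow(\alpha)\cap K$ is in $W$, and $A=\pi(A)\cap\alpha$. By Claim \ref{clm:succ}, $X\cap(K|\Omega^{+K})$ then violates Lemma \ref{lem:square}(b).

Choose $\beta\in(\lambda_0,\rho^{+K})$ with $N=K||\beta\elem K|\rho^{+K}$. For an infinite $K$-cardinal $\mu<\rho$, let $J_\mu$ be the least segment of $K$ which contains a $\square_\mu$-sequence of $K$ and projects to $\mu^{+K}$. By elementarity, $J_\mu\pins N$.

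Suppose $\xi>0$ and $[0,\xi]_\Tt$ does not drop. Write $i=i_{0\xi}$ and $\mu=\crit(i)$. Then $\mu^{+K}\leq\lambda_0$, so $\mu<\rho$. We show that
\begin{equation}\label{eqn:bound}
\lambda_\xi\leq\OR^{i(J_\mu)}.
\end{equation}
Otherwise $i(J_\mu)\pins W$, and $\tau=i(\mu^{+K})$ is the successor of $i(\mu)$ in $W$. Since no extender is superstrong, $i(\mu)>\lambda_0\geq\alpha$. Let $j=\pi\circ i\rest J_\mu$, let $\vec C\in J_\mu$ be a $\square_\mu$-sequence of $K$, and let
\[Y=j``(K|\mu^{+K})\elem(K|\pi(\tau),j(\vec C)).\]
The iteration map $i$ is continuous at $\mu^{+K}$, so $\sup(Y\cap\OR)=\sup\pi``\tau$. By Claim \ref{clm:succ}, Lemma \ref{lem:square} applies to $Y$. But $Y\cap j(\mu)=\mu$, and $j(A)\cap\mu=A$ for all $A\in\pow(\mu)\cap K$. This contradicts part (b), and proves (\ref{eqn:bound}).

For $\xi<\Omega$, the structure $i(J_\mu)$ above has size $<\Omega$, and so does $M_\xi$ if $[0,\xi]_\Tt$ drops. So no such $M_\xi$ is the last model, and the $\lambda_\xi$ for $\xi<\Omega$ are cofinal in $\Omega$.

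Finally, we can form a tree $\Uu$ on $N$ with the extenders and tree order of $\Tt\rest\Omega$. Indeed, when $\Tt$ drops from $M_0$, it drops to a proper segment of $N$. Also, $N$ and $K$ have the same functions from $\mu$ to $J_\mu$, since $\card^N(J_\mu)=\mu^{+K}$. And for $\xi,i,\mu$ as in (\ref{eqn:bound}), an extender applied to $M_\xi$ either causes a drop to a segment of $i(J_\mu)$, or causes no drop and has critical point $\leq i(\mu)$. So by induction, the two trees have the same models along dropping branches, and the same images of $J_\mu$ along non-dropping branches with critical point $\mu$.
\end{proof}

Fix $N$ as in the claim. It is a properly small mouse. Fix also $B_0\in\pow(\rho)\cap K$ coding $N$.

\begin{clm}\label{clm:S}
There is an active $S\pins K|\rho^{+K}$ such that $B_0\in S|\crit(F^S)$.
\end{clm}

\begin{proof}
Since $K|\rho^{+K}\elem_1K$, it is enough to find an extender on the sequence of $K$ with critical point $>\Omega$. By elementarity of $\pi$, we need one on the sequence of $W$ with critical point $>\alpha$.

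The active levels of $W$ are cofinal in $\Omega$. For otherwise $W$ is constructed from a set of size $\kappa$, which has a sharp. Then cofinally many successor cardinals of $W$ have cofinality $\om$, contrary to Claims \ref{clm:cof} and \ref{clm:succ}.

So take $E$ on the sequence of $W$ with $\lh(E)>\alpha^{++W}$. We may assume $\crit(E)\leq\alpha$. By the initial segment condition, $\crit(E)$ is a limit of critical points of extenders on the sequence of $W|\crit(E)$. Hence $\Ult(W,E)$ has an extender on its sequence with critical point $>\alpha$. By condensation it has one indexed below its successor of $\alpha$, and this extender is on the sequence of $W$.
\end{proof}

Fix such an $S$.

\section{${}^{\om_1}\alpha\cap H$}\label{sec:guess}

We next show that $H$ contains many $\om_1$-sequences which are constructed from sets outside $H$. The following definition and claim are adapted from \cite[\S2]{diamonds}. The only change is that the set $y$ need not be countable or belong to the mouse.

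Given $y\sub\rho$, call a premouse $J$ \emph{$y$-good} if there are $J'\pins K$ with $\rho_\om^{J'}=\rho<\OR^{J'}$ and an elementary $\sigma:J\to J'$ such that $\rho\in\rg(\sigma)$ and $\rg(\sigma)\cap\rho=y$.

\begin{clm}\label{clm:good}
Of any two $y$-good premice, one is a segment of the other.
\end{clm}

\begin{proof}
Let $\bar\rho=\otp(y)$. A $y$-good $J$ is sound and projects to $\bar\rho$. Moreover $J|\bar\rho$, and the restriction to it of a witnessing map, depend only on $y$. Each segment of $J$ of height $>\bar\rho$ which projects to $\bar\rho$ is again $y$-good. So a counterexample with least heights consists of distinct $y$-good $J_0,J_1$ with
\[J_0||\bar\rho^{+J_0}=J_1||\bar\rho^{+J_1}.\]
Then $(\bar\rho,J_0,J_1)$ is a sound bicephalus in the sense of \cite{inherit}. The witnessing maps agree below $\bar\rho$ and send $\bar\rho$ to $\rho$. As in \cite{diamonds}, they therefore lift trees on the bicephalus to trees on $K$, so it is iterable. By \cite{inherit}, the two models of an iterable sound bicephalus are equal, a contradiction.
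\end{proof}

We code pairs of subsets of $\alpha$, and sharps of subsets of $\alpha$, by subsets of $\alpha$ in the canonical way.

\begin{clm}\label{clm:guess}
Let $B\in\pow(\rho)\cap K$ and $x\in\pow(\alpha)\cap H$. Then there is $F\in H$ with $\card^H(F)\leq\alpha$ which contains every function $f:\om_1\to\alpha$ in $L[(B,x)^{\#\#}]$.
\end{clm}

\begin{proof}
Suppose first that $\kappa^{\aleph_1}=\kappa$. By Claim \ref{clm:cof}, any $f:\om_1\to\alpha$ maps into some $\delta<\alpha$. The set ${}^{\om_1}\delta$ is in $X$ and has size $\leq\kappa$, so $f\in X$ and $\pi^{-1}(f)=f$. Since $\Omega^{\aleph_1}=\Omega$, we can take $F=({}^{\om_1}\alpha)^H$.

Now suppose $\kappa=\aleph_n$. Fix in $X$ a sequence $\vec h=\left<h_\gamma\right>_{\gamma<\Omega}$ of bijections $h_\gamma:\card(\gamma)\to\gamma$. Let $D$ be the set of objects definable over $\her_\Theta$ from $\vec h$, $K|\Omega$, $\pi(x)$ and ordinals $<\Omega$. Then $D\in X$ and $\card(D)=\Omega$. Let $F=\pi^{-1}(D)$. Call an object \emph{visible} if it has such a definition in which the ordinal parameters are $<\alpha$. A visible $f:\om_1\to\alpha$ lies in $X\cap D$ and is fixed by $\pi^{-1}$, so it is in $F$.

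So let $f$ be as in the claim; we show that it is visible. Fix $J'\pins K$ with $B,\rho\in J'$ and $\rho_\om^{J'}=\rho$. Let $Y$ be the union of a continuous $\in$-chain of length $\om_1$ of elementary substructures of $\her_\theta$, each of size $\aleph_1$ and including $\om_1\cup\{\alpha,\rho,B,x,f,\vec h,J'\}$. Let $y=Y\cap\alpha$, and use bars for images under the transitive collapse of $Y$.

We first observe that $y$ is visible. For $2\leq k\leq n+1$ let $\delta_k=\sup(y\cap\om_k)$. Because $\cof(\alpha)\geq\om_2$, each $\delta_k$ is less than $\alpha$ and has cofinality $\om_1$, and:
\begin{enumerate}[label=--]
\item $\om_1\sub y\sub\delta_{n+1}$,
\item for $2\leq k\leq n+1$, $y\cap\om_k$ is a subset of $\delta_k$ containing a club in $\delta_k$,
\item $y\cap\gamma=h_\gamma``(y\cap\card(\gamma))$ for all $\gamma\in y$.
\end{enumerate}
By a standard argument of Shelah, these properties determine $y$. For if $y'$ also has them, then $y\cap y'$ is cofinal in each $\delta_k$, and the last property gives $y\cap\om_k=y'\cap\om_k$ by induction on $k$.

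Since $x\cap y=\pi(x)\cap y$, it follows that $\bar x$ is visible. So is $\bar B$. For if $\rho=\alpha$, then $B\cap\delta_{n+1}\in K|\alpha$, and every element of $K|\alpha$ is visible. If $\rho<\alpha$, then $\rho$ is visible, and $\bar{J'}$ is $(y\cap\rho)$-good. By Claim \ref{clm:good} it is the only $(y\cap\rho)$-good premouse of its height, which is $<\om_2$. So $\bar{J'}$ is visible, and hence so are its elements, including $\bar B$.

Finally, $f$ is the $\gamma$th element of $L[(B,x)^{\#\#}]$ for some $\gamma\in Y$. Hulls of sharps collapse to sharps. So $\bar f$ is the $\bar\gamma$th element of $L[(\bar B,\bar x)^{\#\#}]$, where the sharps are coded as subsets of $\bar\alpha$. As $\bar\gamma<\om_2$, $\bar f$ is visible. And for $i<\om_1$, $f(i)$ is the $\bar f(i)$th element of $y$, so $f$ is visible.
\end{proof}

\section{$(\kappa^{++},\kappa^+)\twoheadrightarrow(\kappa^+,\kappa)$}\label{sec:end}

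\begin{proof}[Proof of Theorems \ref{tm:main} and \ref{tm:general}]
We continue with the objects fixed above. Let $g$ be $V$-generic for $\Col(\om,\alpha)$. Then
\[\om_1^{H[g]}=\Omega=\om_1^{V[g]},\]
and by Claim \ref{clm:cof}, every real of $V[g]$ has a sharp.

The next claim is the main point. Its proof uses a tree of rank functions, as in the construction of Martin and Solovay \cite{martinsolovay}. We do not reduce the functions modulo a measure; by Claim \ref{clm:guess}, they can themselves serve as the entries of a tree in $H$.

\begin{clm}\label{clm:tree}
Let $B\in\pow(\rho)\cap K$ and $x\in\pow(\alpha)\cap H$. Let $b$ be a real in $L[(B,x)^\#][g]$, and let $\varphi$ be a $\Pi^1_2$ formula such that $V[g]\models\varphi(b)$. Then there is a tree $T\in H$ on $\om\times\alpha$ such that in $V[g]$,
\[b\in p[T]\sub\{c\mid\varphi(c)\}.\]
\end{clm}

\begin{proof}
Let $Z=(B,x)^\#$. By Shoenfield absoluteness, there are a nice name $\dot b\in L[Z]$ for $b$ and a condition $p_0\in g$ forcing $\varphi(\dot b)$ over $L[Z]$. Let $\mathscr M$ be the sound active mouse over $Z$ which corresponds to $Z^\#$. Then $\dot b\in\mathscr M$, and in $L[Z^\#]$ there is a surjection from $\alpha$ onto $\mathscr M$.

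Work in $V$. Let $R\in L[Z^\#]$ be the natural tree on $\om\times\alpha$ whose branches build:
\begin{enumerate}[label=--]
\item a countable $Y\elem\mathscr M$ with $\dot b,p_0\in Y$,
\item a filter $h$ on $\Col(\om,\alpha)\cap Y$, containing $p_0$ and meeting each dense set in $Y$,
\item on the first coordinate, the real $c$ obtained by evaluating $\dot b$ with $h$.
\end{enumerate}
In $V[g]$ we have $b\in p[R]$, as witnessed by $Y=\mathscr M$ and $h=g$. Also, every $c\in p[R]$ satisfies $\varphi$. For $Y$ collapses to the sharp of the collapse $\bar Z$ of $Z$. So $h$ collapses to an $L[\bar Z]$-generic filter $\bar h$ with $L[\bar Z][\bar h]\models\varphi(c)$, and Shoenfield absoluteness applies.

Let $U\in L$ be the Shoenfield tree for $\neg\varphi$ on $\om\times\om_1^V$. Then $U\in H$. For $s\in{}^{<\om}\om$, write $U_s=\{v\mid(s,v)\in U\}$. As $p[R]\cap p[U]=\emptyset$, the tree
\[\{(s,u,v)\mid(s,u)\in R\text{ and }(s,v)\in U\}\]
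is wellfounded. It has size $\leq\kappa$, so its rank function $r\in L[Z^\#]$ maps into some $\eta\in[\alpha,\Omega)$. For $(s,u)\in R$, define
\[r_{su}:U_s\to\eta,\qquad r_{su}(v)=r(s,u,v).\]

Since $\eta<\Omega=\alpha^{+H}$, there is a bijection $q:\eta\to\alpha$ in $H$. Let $x'\in\pow(\alpha)\cap H$ code $x$ and $q$. Each $q\circ r_{su}$ is in $L[(B,x')^{\#\#}]$, and is canonically coded by a function from $\om_1$ to $\alpha$. So by Claim \ref{clm:guess}, there is $F\in H$ with $\card^H(F)\leq\alpha$ which contains every $r_{su}$.

Let $T$ consist of the pairs $(s,\left<f_0,\ldots,f_k\right>)$ such that $s\in{}^k\om$, each $f_i\in F$ is a function from $U_{s\upharpoonright i}$ to $\eta$, and
\[f_{i+1}(v)<f_i(v\rest i)\quad\text{for all }i<k\text{ and }v\in U_{s\upharpoonright(i+1)}.\]
Then $T\in H$, and in $H$ we can recode $T$ as a tree on $\om\times\alpha$.

If $(c,u)$ is a branch of $R$ in $V[g]$, then the functions $r_{c\upharpoonright i,u\upharpoonright i}$ witness that $c\in p[T]$. So $b\in p[T]$. If $(c,\vec f)$ were a branch of $T$ and $(c,v)$ a branch of $U$, then the ordinals $f_i(v\rest i)$ would strictly decrease. So in $V$, every member of $p[T]$ satisfies $\varphi$. Hence $p[T]\cap p[U^*]=\emptyset$ in $V$, where $U^*$ is the Shoenfield tree for $\neg\varphi$ on $\om\times\Omega$. By absoluteness of wellfoundedness the same holds in $V[g]$, and there $p[U^*]=\{c\mid\neg\varphi(c)\}$.
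\end{proof}

From now on we work in $V[g]$, unless we say otherwise. The remaining argument measures mice by ordinals below the second uniform indiscernible. In this it follows an idea of Hjorth, used in Steel's proof of the $\Sigma^1_3$ correctness of $K$ \cite[\S7]{cmip}. Claim \ref{clm:tree} takes the place of the measurable cardinal used there.

Given a countable active mouse $M$, let $M_\xi$ and $i^M_{\xi\zeta}$ be the models and maps of the linear iteration of $M$ by its active extender and the images of that extender. Let $\mu^M_\xi=\crit(F^{M_\xi})$. Then $\mu^M_\Omega=\Omega$. Define
\[e(M)=\Omega^{+M_\Omega}.\]

\begin{clm}\label{clm:KM}
Let $t$ be a real and let $A$ be a $\Sigma^1_2(t)$ set of codes for active mice. Then
\[\sup\{e(M)\mid M\text{ has a code in }A\}<\Omega^{+L[t]}.\]
\end{clm}

\begin{proof}
Consider triples $(m,\xi,\gamma)$ such that $m\in A$ codes a mouse $M$, $\xi<\Omega$ and $\gamma<(\mu^M_\xi)^{+M_\xi}$. Put $(m',\xi',\gamma')$ below $(m,\xi,\gamma)$ if $m'=m$ and $i^M_{\xi'\zeta}(\gamma')<i^M_{\xi\zeta}(\gamma)$, where $\zeta=\max(\xi,\xi')$. In the codes, this is a wellfounded $\Sigma^1_2(t)$ relation, and its rank is the displayed supremum. It is the projection of a tree on $\om\times\om\times\Omega$ in $L[t]$. The proof of the Kunen-Martin theorem bounds its rank by that of a wellfounded tree on $\Omega$ in $L[t]$, and the latter rank is $<\Omega^{+L[t]}$.
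\end{proof}

The mice $N$ and $S$ from Section \ref{sec:K} are now countable, and they remain iterable by Fact \ref{fact}\ref{f:K}.

\begin{clm}\label{clm:less}
If $M$ is an active mouse coded by a real in $H[g]$, then $e(M)<e(S)$.
\end{clm}

\begin{proof}
For countable properly small premice $P,Q$, write $P\below Q$ if there are a countable normal tree on $Q$ with wellfounded models, and a near $0$-embedding of $P$ into a segment of its last model. This relation is $\Sigma^1_2$ in the codes. If $Q$ is a mouse and $P\below Q$, then the tree is via the strategy of $Q$, by Fact \ref{fact}\ref{f:small}. So $P$ is a mouse.

We first show that in $V$, the poset $\Col(\om,\Omega)$ forces the following:
\begin{enumerate}
\item[$(*)$] For every countable active mouse $M$ there are $P$ and a successor cardinal $\gamma<\Theta$ of $K$ such that $M\below P\below K|\gamma$.
\end{enumerate}
Let $G$ be $V$-generic for this poset, and let $M$ be a countable active mouse of $V[G]$. By Fact \ref{fact}\ref{f:K},\ref{f:univ} in $V[G]$, there is a successor cardinal $\beta$ of $K$ such that $M$ embeds into a segment of a normal iterate of $K|\beta$. In $V$, take an elementary substructure of some large $\her_\chi$, of size $\Omega$ and including $\Omega+1$, which contains $K|\beta$ and names for $M$, the tree and the embedding. Let $P$ be the image of $K|\beta$ under its collapse. Then $M\below P$ in $V[G]$. In $V$, $P$ is a mouse of height $<\Theta$, so Fact \ref{fact}\ref{f:univ} applies to $P$ with $\lambda=\Theta$. Since $\Theta$ is regular and is a limit cardinal of $K$, we get $P\below K|\gamma$ in $V[G]$ for some successor $K$-cardinal $\gamma<\Theta$. This proves $(*)$.

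Express ``mouse'' in $(*)$ by the $\Pi^1_2$ formula of Fact \ref{fact}\ref{f:small}. By elementarity of $\pi$, the statement $(*)$ holds in $H[g]$, with $W$ in place of $K|\Theta$. Now $\Pi^1_2$ statements pass down from $V[g]$ to $H[g]$, and instances of $\below$ pass up. So for $M$ as in the claim, using also Claim \ref{clm:N}, there are $P$ and $\gamma$ with
\[M\below P\below W|\gamma\below N.\]

Let $a\in L[B_0][g]$ be a real coding $N$. Let $A$ be the set of codes for active premice $M'$ such that $M'\below P\below Q\below N$ for some $P,Q$. Then $A$ is a $\Sigma^1_2(a)$ set of codes for mice. By Claim \ref{clm:KM},
\[e(M)<\Omega^{+L[a]}\leq\Omega^{+L[B_0][g]}=\Omega^{+L[B_0]}.\]
As $B_0\in S|\crit(F^S)$, every element of $L[B_0]$ belongs to $S_\xi$ for all sufficiently large $\xi$. The models $S_\xi$ with $\xi\geq\Omega$ all have the same subsets of $\Omega$. So $\Omega^{+L[B_0]}\leq e(S)$.
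\end{proof}

\begin{clm}\label{clm:equal}
There is an active mouse $M$, coded by a real in $H[g]$, with $e(M)=e(S)$.
\end{clm}

\begin{proof}
Let $B\in\pow(\rho)\cap K$ code $S$, and let $s\in L[B][g]$ be a real coding $S$. Apply Claim \ref{clm:tree} to $s$ and the $\Pi^1_2$ property of coding an active mouse. The resulting tree is coded by a real $t\in H[g]$, and its projection is $\Sigma^1_1(t)$. So $e(S)<\Omega^{+L[t]}$, by Claim \ref{clm:KM}.

Write $c_i=\om_i^{V[g]}$, so $c_1=\Omega$. Since $t^\#$ exists, $e(S)$ is definable in $L[t]$ from $t$, finitely many ordinals $<\Omega$, and $c_1,\ldots,c_k$ for some $k\geq1$. Ordinals $<\Omega$ are countable in $H[g]$. So after enlarging $t$ within $H[g]$, there is a term $\tau$ with
\[e(S)=\tau^{L[t]}(t,c_1,\ldots,c_k).\]
If $m$ codes an active mouse $M$, then $L[m]$ computes $e(M)$ from $m$ and $c_1$. Hence there is a formula $\chi$ such that for all such $m$ and $M$,
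\[e(M)=e(S)\iff L[m,t]\models\chi(m,t,c_1,\ldots,c_k)\iff\ulcorner\chi\urcorner\in(m,t)^\#.\]

Let $\varphi(m,z,w)$ be the $\Pi^1_2$ formula
\[\text{``$m$ codes an active mouse, $z=(m,w)^\#$ and $\ulcorner\chi\urcorner\in z$''.}\]
It holds of $b=(s,(s,t)^\#,t)$. Let $x\in\pow(\alpha)\cap H$ code a nice name for $t$. Then $b\in L[(B,x)^\#][g]$, so Claim \ref{clm:tree} gives a tree $T\in H$ for $b$ and $\varphi$.

The tree of attempts to find $m,z$ and a branch of $T$ above $(m,z,t)$ belongs to $H[g]$. It is illfounded in $V[g]$, and so also in $H[g]$. Thus there are $m,z\in H[g]$ with $(m,z,t)\in p[T]$. By the choice of $T$, $\varphi(m,z,t)$ holds in $V[g]$. The mouse coded by $m$ is as required.
\end{proof}

Claims \ref{clm:less} and \ref{clm:equal} contradict each other. So there is a proper class inner model with a Woodin cardinal.
\end{proof}

\end{document}
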